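\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\Sym{{\rm Sym}}
\def\id{{\rm id}}
\def\AA{{\mathbb{A}}}
\def\ZZ{{\mathbb{Z}}}
\def\RR{{\mathbb{R}}}
\def\CC{{\mathbb{C}}}
\def\QQ{{\mathbb{Q}}}
\def\Gr{{\widehat{\rm Gr}}}
\def\Waf{{W_{\rm aff}}}
\def\Vaf{V_{\rm aff}}
\def\Baf{{\mathcal{B}_{\rm aff}}}
\def\TT{{\mathcal{T}}}

\begin{document}
\title{Affine nil-Hecke algebras and a deletion operator
on Nichols-Woronowicz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kirillov and Maeno that the affine
nil-Hecke algebra embeds in an extension of the Nichols-Woronowicz algebra
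of the affine Weyl group. The freeness of the extension, the Coxeter
relations and the injectivity are all read off from one operator, which
deletes a letter from a monomial. The argument is the same for all root
systems.
\end{abstract}

\section*{Introduction}
Several algebras of the Schubert calculus can be found inside braided Hopf
algebras whose generators are indexed by roots. The first example was the
model of the cohomology of the flag variety of type $A$ given by Fomin and
Kirillov \cite{FK}. Milinski and Schneider \cite[Section 5]{MS} studied
Nichols-Woronowicz algebras over arbitrary Coxeter groups, and showed that the
subalgebra generated by the simple generators has a basis indexed by the
group. For finite Coxeter groups, Bazlov \cite{Ba} realized both the
coinvariant algebra and the nil-Coxeter algebra in an algebra of this kind.

Kirillov and Maeno \cite[Theorem 3.1]{KM} proved an affine and equivariant
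version. They extended the Nichols-Woronowicz algebra $\Baf$ of the affine
Weyl group by a polynomial ring $S,$ and embedded the affine nil-Hecke algebra
$\AA$ in the extension $\Baf(S).$ Their proof has three parts, each with its
own method. \\
(1) The extension rests on an action of $\Baf$ on $S.$ This is deduced from
Bazlov's theorem on the coinvariant algebra and the decomposition of $S$ over
its invariants. \\
(2) The Coxeter relations are obtained by evaluating the full braided
symmetrizer on the subsystems of rank two. This follows \cite[Section 6]{Ba},
where the value is expressed by paths in a Bruhat graph. \\
(3) The injectivity is obtained by letting $\Baf$ act on itself by braided
differential operators, and testing them on elements built from alcove paths.

The purpose of this note is to derive all three parts from a single
elementary lemma, see Theorem 3.1. We use only the first factor $\delta$ of
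the symmetrizer, which deletes one letter from a monomial in all possible
ways. Part (1) holds because $\delta$ is the error term which appears when a
linear form is moved across a monomial. Part (2) holds because deleting an
inner letter of an alternating word produces a square, so that only two terms
survive. Part (3) holds because, in a reduced word, the deletion of the first
letter cannot cancel against any other deletion. We need no invariant theory,
no classification, no Bruhat or alcove paths and no duality pairing on $\Baf.$

The operator $\delta$ itself is well known. It is a component of the braided
coproduct, and Lemma 2.1 is the usual criterion by skew derivations, which
goes back to Nichols \cite{Ni} and Majid \cite{Maj}; we include its proof.
In type $A,$ the components of $\delta$ are, up to reversal of words, the
operators $\nabla_{ij}$ of Blasiak, Liu and M\'esz\'aros \cite{BLM}. Liu
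\cite{Li} and B\"arligea \cite{Bae} studied the coproduct of the nil-Coxeter
elements, taking the Coxeter relations as known. The work closest to our parts
(2) and (3) is \cite{MS}, to which the use of skew derivations for the
subalgebra of simple generators should be credited. We have not compared
these two steps with the text of \cite{MS} line by line, and we claim no
priority for them taken separately. What we offer is the reduction of the
whole theorem, including its polynomial part, to Lemma 2.1. No result of
\cite{MS}, \cite{Ba} or \cite{KM} is used in the proof.

\section{Affine roots and nil-Hecke algebra}
All algebras are over $\QQ.$ Let $\Delta$ be the root system of a
simply-connected semisimple complex Lie group $G,$ with simple roots
$\alpha_1,\ldots,\alpha_r,$ Weyl group $W,$ weight lattice $P$ and coroot
lattice $Q^{\vee}.$ An affine root is a pair
$a=(\alpha,k)\in\Delta\times\ZZ,$ regarded as the function
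$\xi\mapsto\langle\alpha,\xi\rangle-k$ on $Q^{\vee}\otimes\RR.$ Let $s_a$ be
the reflection in its zero set. These reflections generate the affine Weyl
group $\Waf=W\ltimes Q^{\vee},$ which permutes the affine roots by
\[ w(\alpha,k)=(w(\alpha),k),\;\;\;
t_{\xi}(\alpha,k)=(\alpha,k+\langle\alpha,\xi\rangle),\;\;\;
w\in W,\ \xi\in Q^{\vee}. \]
We have $s_a(a)=-a,$ and $xs_ax^{-1}=s_{x(a)}$ for $x\in\Waf.$

Put $a_i:=(\alpha_i,0)$ for $1\leq i\leq r$ and $a_0:=(-\theta,-1),$ where
$\theta$ is the highest root. (For reducible $\Delta,$ take one such $a_0$ for
each component. Nothing below changes.) The fundamental alcove is the set
where all $a_i$ are positive. The reflections $s_i:=s_{a_i}$ are Coxeter
generators of $\Waf.$ We write $l$ for the length and $m_{ij}$ for the order
of $s_is_j.$

We need one standard identity. If $i\neq j,$ $m=m_{ij}<\infty$ and
$(i_1,\ldots,i_m)=(i,j,i,\ldots),$ then
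\begin{equation}\label{dihedral}
s_{i_1}\cdots s_{i_{m-1}}(a_{i_m})=a_j.
\end{equation}
Indeed, for $y=s_{i_1}\cdots s_{i_{m-1}}$ the Coxeter relation reads
$ys_{i_m}y^{-1}=s_j,$ so $y(a_{i_m})=\pm a_j.$ The alternating word of length
$m$ is reduced, and $l(ys_{i_m})>l(y)$ implies that $y(a_{i_m})$ is positive
on the fundamental alcove \cite[Chapters 4 and 5]{Hu}. This fixes the sign.

The group $\Waf$ acts on $S:=\Sym(P\otimes\QQ)$ through its quotient $W.$
For $a=(\alpha,k)$ and $f\in S,$ put $\partial_a(f):=(f-s_a(f))/\alpha.$ Then
$\partial_{-a}=-\partial_a$ and
\[ \partial_a(fg)=\partial_a(f)g+s_a(f)\partial_a(g). \]
For $\lambda\in P,$ the value
$\partial_a(\lambda)=\langle\lambda,\alpha^{\vee}\rangle$ is a scalar, and
$\partial_a(x^{-1}\lambda)=\partial_{x(a)}(\lambda)$ for $x\in\Waf.$

\begin{dfn}
(\cite{KK}, \cite{Pe}) The affine nil-Coxeter algebra $\AA_0$ has generators
$\tau_0,\ldots,\tau_r$ and relations
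\[ \tau_i^2=0,\;\;\;
\underbrace{\tau_i\tau_j\tau_i\cdots}_{m_{ij}}
=\underbrace{\tau_j\tau_i\tau_j\cdots}_{m_{ij}}
\;\;\;(i\neq j,\ m_{ij}<\infty). \]
The affine nil-Hecke algebra $\AA$ is generated by the algebras $\AA_0$ and
$S,$ subject to
\[ \tau_if=\partial_{a_i}(f)+s_i(f)\tau_i,\;\;\; f\in S,\ 0\leq i\leq r. \]
\end{dfn}

Any two reduced words of an element of a Coxeter group are connected by braid
moves, and any non-reduced word can be changed by braid moves into one with
two equal adjacent letters \cite[Theorem 3.3.1]{BjBr}. Hence a reduced
expression $x=s_{i_1}\cdots s_{i_n}$ gives a well-defined element
$\tau_x:=\tau_{i_1}\cdots\tau_{i_n},$ and these elements span $\AA_0.$ Moving
the polynomials to the left, we get
\begin{equation}\label{span}
\AA=\sum_{x\in\Waf}S\,\tau_x.
\end{equation}

The next result is needed only for the corollaries. Let
$\Gr=G(\CC((t)))/G(\CC[[t]])$ be the affine Grassmannian and $T\subset G$ a
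maximal torus. We take homology with rational coefficients and with the
Pontryagin product. The Schubert classes form an $S$-basis of $H^T_*(\Gr),$
indexed by the set $W^0$ of the shortest representatives of $\Waf/W,$ and
$H_*(\Gr)=\QQ\otimes_SH^T_*(\Gr).$

\begin{prop}
{\rm (\cite{Pe}, see \cite[Section 4]{La})} The $S$-algebra $H^T_*(\Gr)$ is
isomorphic to the centralizer $Z_{\AA}(S).$ The Schubert class of $x\in W^0$
corresponds to an element of $\tau_x+\sum_{y\notin W^0}S\,\tau_y.$
\end{prop}

\section{Deletion operator on Nichols-Woronowicz algebra}
Let $\Vaf$ be the vector space spanned by symbols $[a]=[\alpha,k],$ one for
each affine root, with the relations $[-a]=-[a].$ It is a Yetter-Drinfeld
module over $\Waf$ with $x[a]=[x(a)]$ and $\deg[a]=s_a.$ Its braiding is
\[ \psi([a]\otimes[b])=[s_a(b)]\otimes[a]. \]
Let $\psi_p$ denote $\psi$ acting on the factors $p$ and $p+1$ of
$\Vaf^{\otimes n}.$ For a permutation $w\in S_n$ with a reduced word
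$(p_1,\ldots,p_q),$ the operator $\Psi_w:=\psi_{p_1}\cdots\psi_{p_q}$ depends
only on $w.$ The braided symmetrizer is $\sigma_n:=\sum_{w\in S_n}\Psi_w,$
with $\sigma_0=\id.$

\begin{dfn}
(\cite{Wo}, \cite{KM}) The Nichols-Woronowicz algebra $\Baf$ is the quotient
of the tensor algebra $\TT=\bigoplus_n\Vaf^{\otimes n}$ by the ideal
$I=\bigoplus_n{\rm Ker}(\sigma_n).$ Its extension $\Baf(S)$ is generated by
the algebras $\Baf$ and $S,$ subject to
\begin{equation}\label{cross}
[a]f=\partial_a(f)+s_a(f)[a],\;\;\; f\in S.
\end{equation}
\end{dfn}

Give a monomial $u=[b_1]\cdots[b_n]\in\TT$ the $\Waf$-degree
$s_{b_1}\cdots s_{b_n}.$ The braiding preserves this degree, since
$s_{s_a(b)}s_a=s_as_b.$ Hence $I$ and $\Baf$ are $\Waf$-graded. We define the
deletion operator $\delta:\TT\rightarrow\Vaf\otimes\TT$ by $\delta(1)=0$ and
\begin{equation}\label{delta}
\delta(u):=\sum_{p=1}^n\,[s_{b_1}\cdots s_{b_{p-1}}(b_p)]\otimes u^{(p)},
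\end{equation}
where $u^{(p)}$ is the monomial $u$ without its $p$-th letter.

\begin{lem}
Let $u\in\Vaf^{\otimes n},$ $n\geq1.$ Then $u\in I$ if and only if
$\delta(u)\in\Vaf\otimes I.$ In other words, $\delta$ induces a linear map
$\Baf\rightarrow\Vaf\otimes\Baf$ which is injective in each tensor degree
$n\geq1.$
\end{lem}
{\it Proof.} The $p$-th term of (\ref{delta}) is $\psi_1\cdots\psi_{p-1}(u).$
Every element of $S_n$ is uniquely a product
$w\cdot(1\;2)(2\;3)\cdots(p-1\;\,p)$ with $w(1)=1$ and $1\leq p\leq n,$ and
its length is $l(w)+p-1.$ Therefore
$\sigma_n=(\id\otimes\sigma_{n-1})\circ\delta.$ The kernel of
$\id\otimes\sigma_{n-1}$ is $\Vaf\otimes{\rm Ker}(\sigma_{n-1}).$ \qed

\medskip
As a first application, we show that the relation (\ref{cross}) causes no
collapse.

\begin{lem}
The multiplication map $S\otimes\Baf\rightarrow\Baf(S)$ is bijective.
\end{lem}
{\it Proof.} It is surjective by (\ref{cross}). Let $S$ act on
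$M:=S\otimes\Baf$ by multiplication on the first factor, and let the free
algebra $\TT$ act on $M$ by
\[ [a](g\otimes F):=\partial_a(g)\otimes F+s_a(g)\otimes[a]F. \]
These operators satisfy (\ref{cross}) by the Leibniz rule. It suffices to show
that $IM=0.$ For then $M$ is a $\Baf(S)$-module in which
$(fF)(1\otimes1)=f\otimes F,$ so evaluation at $1\otimes1$ is a left inverse
of the multiplication map.

For $\lambda\in P,$ the relation (\ref{cross}) with $f=s_a(\lambda)$ reads
$\lambda[a]=[a]s_a(\lambda)+\partial_a(\lambda).$ Use it to move $\lambda$
across a monomial $u=[b_1]\cdots[b_n]$ of $\Waf$-degree $x.$ We obtain, as
operators on $M,$
\[ \lambda\cdot u-u\cdot x^{-1}(\lambda)
=\sum_{p=1}^n\partial_{b_p}(s_{b_{p-1}}\cdots s_{b_1}\lambda)\,u^{(p)}
=(c_{\lambda}\otimes\id)\,\delta(u), \]
where $c_{\lambda}$ is the linear form $[a]\mapsto\partial_a(\lambda)$ on
$\Vaf.$ By linearity, the two outer expressions agree for every $u\in\TT$ of
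$\Waf$-degree $x.$ If moreover $u\in I,$ the last expression lies in $I$ by
Lemma 2.1. So $u\cdot x^{-1}(\lambda)$ annihilates the subspace
$N:=\{v\in M\;|\;Iv=0\}.$ Since $I$ is $\Waf$-graded and $x^{-1}(\lambda)$
runs over $P,$ this shows that $N$ is stable under $P,$ and hence under $S.$
But $N$ contains $1\otimes\Baf,$ because $u(1\otimes F)=1\otimes uF.$ Thus
$N=M.$ \qed

\medskip
Let us write $e_i:=[a_i]\in\Baf,$ so that $e_0=[-\theta,-1]$ and
$e_i=[\alpha_i,0]$ for $i\geq1.$

\begin{prop}
The assignments $\tau_i\mapsto e_i,$ $0\leq i\leq r,$ and $f\mapsto f,$
$f\in S,$ define an algebra homomorphism $\varphi:\AA\rightarrow\Baf(S).$
\end{prop}
{\it Proof.} The cross relations of $\AA$ are special cases of (\ref{cross}).
We have
\[ \delta(e_i^2)=[a_i]\otimes e_i+[-a_i]\otimes e_i=0, \]
so $e_i^2=0$ by Lemma 2.1. Now let $i\neq j$ and $m=m_{ij}<\infty.$ When an
inner letter is deleted from $e_ie_je_i\cdots,$ its two neighbours form a
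square, which is zero. Only the terms $p=1$ and $p=m$ of (\ref{delta}) remain,
and (\ref{dihedral}) gives
\[ \delta(\underbrace{e_ie_je_i\cdots}_{m})
=e_i\otimes\underbrace{e_je_i\cdots}_{m-1}
+\,e_j\otimes\underbrace{e_ie_j\cdots}_{m-1} \]
in $\Vaf\otimes\Baf.$ The right-hand side is symmetric in $i$ and $j.$ By
Lemma 2.1, the two alternating products of length $m$ are equal. \qed

\begin{ex}
(Type $A_2$ case) Write $[ij,k]$ for $[\varepsilon_i-\varepsilon_j,k],$ so
that $e_0=[31,-1]$ and $e_1=[12,0].$ Then
\begin{align*}
\delta(e_0e_1e_0)&=e_0\otimes e_1e_0+[32,-1]\otimes e_0^2+e_1\otimes e_0e_1,\\
\delta(e_1e_0e_1)&=e_1\otimes e_0e_1+[32,-1]\otimes e_1^2+e_0\otimes e_1e_0.
\end{align*}
The middle terms vanish, and we get $e_0e_1e_0=e_1e_0e_1.$ In the same way,
the relation of length six in type $G_2$ comes down to two terms, whereas
$\sigma_6$ has $720.$
\end{ex}

\section{Embedding of nil-Hecke algebra}
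For a reduced expression $x=s_{i_1}\cdots s_{i_n},$ put
$e_x:=e_{i_1}\cdots e_{i_n}\in\Baf.$ By the relations just proved, $e_x$
depends only on $x.$ It has $\Waf$-degree $x,$ and $\varphi(\tau_x)=e_x.$

\begin{lem}
For every $x\in\Waf,$ we have $e_x\neq0.$
\end{lem}
{\it Proof.} We use induction on $n=l(x).$ For $n=0$ we have $e_x=1\neq0.$
Let $x=s_{i_1}\cdots s_{i_n}$ be reduced, $n\geq1,$ and expand $\delta(e_x)$
by (\ref{delta}). The first term is $e_{i_1}\otimes e_{s_{i_1}x},$ which is
nonzero by induction. For $p>1,$ the second factor of the $p$-th term has
$\Waf$-degree $s_{i_1}z,$ where $z$ is a product of $n-2$ simple reflections.
Since $l(x)=n,$ we have $z\neq x,$ so this degree differs from $s_{i_1}x.$
Hence the first term cannot cancel. Thus $\delta(e_x)\neq0,$ and $e_x\neq0.$
\qed

\begin{thm}
{\rm (\cite[Theorem 3.1]{KM})} The homomorphism $\varphi$ embeds the affine
nil-Hecke algebra $\AA$ in $\Baf(S).$
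\end{thm}
{\it Proof.} The elements $e_x\in\Baf$ are nonzero and have distinct
$\Waf$-degrees, so they are linearly independent over $\QQ.$ By Lemma 2.2,
they are linearly independent in the left $S$-module $\Baf(S).$ By
(\ref{span}), every element of $\AA$ has the form $\sum_xf_x\tau_x$ with
$f_x\in S.$ If its image $\sum_xf_xe_x$ is zero, then all $f_x$ are zero.
\qed

\medskip
The proof also shows that the $\tau_x$ form an $S$-basis of $\AA.$ Together
with Proposition 1.1, the theorem gives the two models of \cite[Section 3]{KM}.

\begin{cor}
The algebra $H^T_*(\Gr)$ embeds in $\Baf(S),$ and the algebra $H_*(\Gr)$
embeds in $\Baf.$
\end{cor}
{\it Proof.} The first embedding is the restriction of $\varphi$ to
$Z_{\AA}(S).$ For the second, define $\varphi_0:\AA\rightarrow\Baf$ by
$\varphi_0(\sum_yf_y\tau_y):=\sum_yf_y(0)e_y.$ If $z\in Z_{\AA}(S)$ and
$z'=\sum_yf_y\tau_y,$ then $zz'=\sum_yf_yz\tau_y,$ so
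$\varphi_0(zz')=\varphi_0(z)\varphi_0(z').$ Hence $\varphi_0$ induces an
algebra homomorphism from $H_*(\Gr)=\QQ\otimes_SZ_{\AA}(S)$ to $\Baf.$ It sends
the Schubert class of $x\in W^0$ into $e_x+\sum_{y\notin W^0}\QQ\,e_y,$ and
these images are linearly independent. \qed

\begin{rem}
The action of $\Baf$ on $S$ by divided differences, which is an input in
\cite{KM}, is here a consequence. It is the action on the quotient of the
module $M$ of Lemma 2.2 by $S\otimes\mathcal{B}_{\rm aff}^{+},$ where
$\mathcal{B}_{\rm aff}^{+}$ is the part of positive tensor degree.
\end{rem}

\begin{rem}
Lemma 2.1, the relations among the $e_i$ and Lemma 3.1 use only
(\ref{dihedral}) and the identities $s_a(a)=-a$ and $xs_ax^{-1}=s_{x(a)}.$
They are therefore valid for the root system of any Coxeter group. For finite
groups, this recovers the embedding of the nil-Coxeter algebra in
\cite[Theorem 6.3]{Ba}.
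\end{rem}

\end{document}
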